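\documentclass[a4paper,11pt]{article}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=2.7cm]{geometry}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KT}{\mathbf K_T}
\newcommand{\Ov}{\mathcal O_v}
\newcommand{\cT}{\mathcal T}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
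\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of Bourqui's theorem on nonsplit toric varieties\\[1ex]
\large Une d\'emonstration courte du th\'eor\`eme de Bourqui\\
sur les vari\'et\'es toriques non d\'eploy\'ees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\noindent\textbf{Abstract:}
Bourqui proved that the anticanonical height zeta function of any smooth projective toric variety over a global function field continues meromorphically past $\Re(s)=1$, with the pole and the leading constant predicted by Manin and Peyre. We give a short proof that uses neither harmonic analysis nor subdivisions of cones. The continuation follows from the Riemann--Roch theorem by taking finite differences, and the leading term is the limit of a Riemann sum.

\medskip
\noindent\textbf{R\'esum\'e :}
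Nous red\'emontrons, sans analyse harmonique ni subdivision de c\^ones, le th\'eor\`eme de Bourqui sur les points de hauteur born\'ee des vari\'et\'es toriques sur un corps de fonctions. Le prolongement m\'eromorphe r\'esulte du th\'eor\`eme de Riemann--Roch par diff\'erences finies, et le terme principal est la limite d'une somme de Riemann.
}

\tableofcontents

\section{Introduction}

\subsection{Setting and origin of the problem}

Let $X$ be a smooth projective variety over a global function field $K$, with an anticanonical height $H$. Manin's programme \cite{FMT} relates the number of rational points of bounded height on an open subset $U$ to the geometry of $X$. Over a function field the prediction is best expressed through the series
\[
\zeta_{U,H}(s)=\sum_{x\in U(K)}H(x)^{-s}.
\]
The expected leading constant $C_{X,H}$, recalled in Section~\ref{ss:peyre}, is due to Peyre \cite{Pe1,Pe2}, with a cohomological factor found by Batyrev and Tschinkel.

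\begin{question}\label{question}
Suppose that $X(K)$ is Zariski dense and that $C_{X,H}$ is defined, and put $r=\rk\Pic(X)$. Can one choose $U$ so that $\zeta_{U,H}$ converges for $\Re(s)>1$, is meromorphic on a larger half-plane, and satisfies $(s-1)^r\zeta_{U,H}(s)\to C_{X,H}$ as $s\to1$?
\end{question}

For toric varieties over number fields, the analogous question was settled by Batyrev and Tschinkel \cite{BT1,BT2} with the Poisson formula. Salberger \cite{Sal} gave a second approach, by universal torsors, for a class of split varieties over $\mathbb Q$. Over function fields, Bourqui answered Question~\ref{question} for split toric varieties by the torsor method \cite{Bo1}, and then for all toric varieties by harmonic analysis \cite{Bo2}. We reprove this last result in full; it is Theorem~\ref{thm:main} below.

To our knowledge, \cite{Bo2} contains the only earlier proof in this generality. The later geometric and motivic treatments \cite{BDH,Fa,BF,CLT} concern split varieties. Over number fields there are two further proofs for nonsplit varieties. Santens \cite{San} applies harmonic analysis on universal torsors. Takloo-Bighash, Tanimoto and Tschinkel \cite{TTT} count points whose vector of heights lies in a translated box, as proposed by Peyre \cite{Pe3}, after separating one sum over ideals for each boundary divisor. Our treatment of the leading term is close in spirit to theirs. Their argument uses automorphic characters, and their main theorems give an asymptotic equivalent rather than a meromorphic continuation.

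\subsection{The method, compared with Bourqui's}

In \cite{Bo2}, the Poisson formula turns the zeta function into an integral of Hecke $L$-functions over a compact group. This integral is evaluated by a series of lemmas on lattice points in subdivided and translated cones. Keeping track of the main term requires a compatibility condition on monomials and an extra invariant of the torus, defined by a flasque resolution, which cancels at the end. Fractional local heights at ramified places need a further adaptation. The present proof uses none of these steps. It has three parts.

\begin{enumerate}
\item We form the generating series of the adelic points of the torus, recording both their vector of heights and their class in the class group of the torus. It is the product of a rapidly convergent series and a series that counts effective divisors on some curves (Proposition~\ref{prop:factor}). The coefficients of the second factor are given by Riemann--Roch.
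\item The height vectors of rational points lie in a polyhedral cone. We apply to the normalised counting function one difference operator for each generator of the cone. The result decays exponentially on the whole cone, walls included (Lemma~\ref{lem:diff}). This gives the continuation.
\item Once the function is known to be meromorphic, its pole is determined by a limit along the real axis, which is the limit of a Riemann sum. The finite indices that occur are all accounted for by the multiplicativity of $\#\Ker/\#\Coker$.
\end{enumerate}

Several ideas are borrowed. The local identity in the first part is that of \cite[Proposition 2.2.3 and Theorem 2.2.6]{BT1}, read in a group ring instead of one character at a time; for split varieties it amounts to the M\"obius inversion of \cite{Sal,Bo1}. Clearing denominators along the extremal rays of a cone is classical for rational generating functions \cite{St}. Lemma~\ref{lem:approx}, on weak approximation, is due to Voskresenskii, Draxl \cite{Dr}, and Colliot-Th\'el\`ene and Sansuc \cite{CTS}; we include its proof. Combining it with Ono's formula to identify the constant goes back to Batyrev and Tschinkel. Our contribution is the finite difference estimate, and the direct count in the class group that makes it applicable to nonsplit tori.

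Beyond textbook facts on curves, tori and toric varieties, we quote two results: Nakayama duality and the theorem of Ono and Oesterl\'e (Theorems~\ref{thm:naka} and~\ref{thm:ono}). Both are also inputs of \cite{Bo2}. The continuation and the limit formula of Proposition~\ref{prop:limit} use from them only the finiteness of the kernel and cokernel of the degree map.

\section{Background and notation}

\subsection{Some notation}

We write $\N=\{0,1,2,\dots\}$, and $|y|=\sum_i y_i$ for $y\in\R^I$. A real number $\eta$ with $0<\eta<\frac12$ is fixed throughout.

Suppose that an abelian group $C$ comes with a degree homomorphism to a specified lattice, with finite kernel and cokernel. We then put
\[
\delta(C)=\frac{\#\Ker(\deg)}{\#\Coker(\deg)}.
\]
This is the number of elements of $C$ per unit volume, when the lattice has covolume $1$. By the snake lemma, $\delta$ is multiplicative in short exact sequences of such homomorphisms. In particular $\delta(C)=[C:C']\,\delta(C')$ for a subgroup $C'$ of finite index, mapped to the same lattice.

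\subsection{Global function fields}

Let $K$ be a global function field of genus $g$, with field of constants $\F_q$ and ring of adeles $\A$. A place $v$ is identified with its normalised valuation, and its residue field has $q_v=q^{f_v}$ elements. The Haar measure on $K_v$ gives $\Ov$ mass $1$.

For a lattice $M$ with an action of a finite Galois group $G$ over $K$, let $L(s,M)=\prod_vL_v(s,M)$ be the Artin $L$-function, and let $\ell(M)=\lim_{s\to1}(s-1)^{\rk M^G}L(s,M)$. Both $L_v$ and $\ell$ are multiplicative in exact sequences.

Let $E/K$ be a finite separable extension, of genus $g_E$, with $q_E$ constants and divisor class group $\Pic(E)$. \emph{Degrees are always taken over $\F_q$}, so a place $\p$ of $E$ has norm $q^{\deg\p}$. For $b\in\Pic(E)$ put
\[
\nu_E(b)=q^{-\deg b}\,\#\{\text{effective divisors of class }b\},
\qquad
\kappa_E=\frac{q_E^{1-g_E}}{q_E-1}.
\]

\begin{lemma}\label{lem:RR}
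The function $\nu_E$ is bounded, and $\nu_E(b)=\kappa_E+O(q^{-\eta\deg b})$ uniformly for all $b\in\Pic(E)$.
\end{lemma}

\begin{proof}
If $\deg b$ is large, Riemann--Roch gives $\nu_E(b)=\kappa_E-q^{-\deg b}/(q_E-1)$. If $\deg b<0$, then $\nu_E(b)=0$ and $q^{-\eta\deg b}\geq1$. Only finitely many classes remain.
\end{proof}

The cokernel of $\deg:\Pic(E)\to\Z$ has order $\log q_E/\log q$. The class number formula therefore reads
\begin{equation}\label{eq:cnf}
\Res_{s=1}\zeta_E(s)=\kappa_E\,\delta(\Pic(E))/\log q.
\end{equation}

\subsection{The Tamagawa measure and Peyre's constant}\label{ss:peyre}

We recall the definitions of \cite{Pe1,Pe2}, which we shall use only for toric varieties. Let $X^s$ denote $X$ over a separable closure of $K$. The adelic metric defining $H$ gives measures $\omega_{X,v}$ on the spaces $X(K_v)$. On $X(\A)=\prod_vX(K_v)$ one sets
\begin{equation}\label{eq:omegaX}
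\omega_X=q^{(1-g)\dim X}\,\ell(\Pic X^s)\prod_v\lambda_v,
\qquad
\lambda_v=L_v(1,\Pic X^s)^{-1}\,\omega_{X,v}.
\end{equation}
Then $C_{X,H}=\alpha^*(X)\,\beta(X)\,\tau_H(X)$, where
\[
\alpha^*(X)=\int_{C_{\rm eff}(X)^\vee}\exp\bigl(-\langle y,-K_X\rangle\bigr)\,dy,
\quad
\beta(X)=\#H^1(K,\Pic X^s),
\quad
\tau_H(X)=\omega_X\bigl(\overline{X(K)}\bigr).
\]
The integral is over the dual of the effective cone, and its measure gives $\Pic(X)^\vee$ covolume $1$.

\section{Algebraic tori}

\subsection{The degree and the class group}

Fix a finite Galois extension $L/K$ with group $G$. Let $e=\#G$, and let $S$ be the finite set of places of $K$ that ramify in $L$. For each $v$ choose a place of $L$ above it, with completion $L_v$ and decomposition group $G_v$. The valuation $v$ extends to $L_v^\times$ with values in $\frac1e\Z$, and with values in $\Z$ if $v\notin S$.

Let $T$ be a $K$-torus split by $L$, with character lattice $M$ and cocharacter lattice $N=M^\vee$. Then $T(K_v)=\Hom_{G_v}(M,L_v^\times)$, and we define
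\[
\ord_v:T(K_v)\longrightarrow\tfrac1eN^{G_v},
\qquad
\langle m,\ord_vt\rangle=v(m(t)).
\]
The kernel is the maximal compact subgroup $T(\Ov)$. For $v\notin S$ the image lies in $N^{G_v}$.

The group $\KT=\prod_vT(\Ov)$ is compact and open in $T(\A)$, and $T(K)$ is discrete. Hence $w=\#(T(K)\cap\KT)$ is finite. The \emph{class group} $\Cl(T)=T(\A)/T(K)\KT$ will be written additively. By the product formula it carries a degree
\[
\deg:\Cl(T)\longrightarrow(M^G)^\vee,
\qquad
\langle m,\deg t\rangle=\sum_vf_v\,\langle m,\ord_vt_v\rangle,
\]
which is functorial in $T$.

\subsection{Nakayama duality}

Let $C_L$ be the idele class group of $L$. We use the following statements of global class field theory; see \cite{Na}.

\begin{thm}[Tate, Nakayama]\label{thm:naka}
One has $H^1(G',C_L)=0$ for every subgroup $G'$ of $G$. For every $G$-lattice $M'$, the group $H^1(G,\Hom(M',C_L))$ is dual to the finite group $H^1(G,M')$.
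\end{thm}

Put $\Sha(T)=\Ker\bigl(H^1(G,T(L))\to H^1(G,T(\A_L))\bigr)$. Applying $\Hom(M,\cdot)$ to the sequence $1\to L^\times\to\A_L^\times\to C_L\to1$ and taking cohomology gives an exact sequence
\begin{equation}\label{eq:sha}
1\longrightarrow T(\A)/T(K)\longrightarrow\Hom_G(M,C_L)\longrightarrow\Sha(T)\longrightarrow1.
\end{equation}

\subsection{The Tamagawa number of a torus}

Let $\theta$ be a nonzero invariant differential form of top degree on $T$. Put
\[
\mu_v=L_v(1,M)\,|\theta|_v,
\qquad
\omega_T=q^{(1-g)\dim T}\prod_v\mu_v.
\]
One has $\mu_v(T(\Ov))=1$ for almost all $v$, so $\omega_T$ is a Haar measure on $T(\A)$. Let $T(\A)^1$ be the subgroup of elements of degree zero.

\begin{thm}[Ono \cite{On}, Oesterl\'e {\cite[I.5 and Chapter IV]{Oe}}]\label{thm:ono}
The degree map of $\Cl(T)$ has finite kernel and cokernel, the group $\Sha(T)$ is finite, and the number
\[
\tau(T)=\frac{\omega_T\bigl(T(\A)^1/T(K)\bigr)}{\ell(M)\,(\log q)^{\rk M^G}\,\#\Coker(\deg)}
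\]
equals $\#H^1(G,M)/\#\Sha(T)$.
\end{thm}

The group $T(\A)^1/T(K)$ is the union of $\#\Ker(\deg)$ cosets of $\KT/(T(K)\cap\KT)$. So the definition of $\tau(T)$ can be rewritten as
\begin{equation}\label{eq:tau}
\tau(T)=\frac{\delta(\Cl(T))\,\omega_T(\KT)}{w\,\ell(M)\,(\log q)^{\rk M^G}}.
\end{equation}

\section{Heights on a toric variety and their zeta function}

\subsection{Geometry of toric varieties}

General references are \cite{Fu} and \cite[\S1]{BT1}. We discard the trivial case $\dim T=0$. Let $\Sigma$ be a smooth projective $G$-invariant fan in $N_\R$, and let $X$ be the associated compactification of $T$ over $K$. Let $\Sigma(1)$ be the set of primitive generators of the rays, and let $I=\Sigma(1)/G$. Choose an element $\rho_i$ in each orbit $i\in I$.

Call a subset of $\Sigma(1)$ a \emph{face} if it is the set of ray generators of a cone of $\Sigma$. Every subset with at most one element is a face. As $\Sigma$ is complete and smooth, each $n\in N_\R$ has a unique expression
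\begin{equation}\label{eq:coord}
n=\sum_{\rho\in\Sigma(1)}n_\rho\,\rho,
\qquad n_\rho\geq0,\quad\{\rho:n_\rho>0\}\text{ a face},
\end{equation}
and the $n_\rho$ are integers if $n\in N$. By uniqueness, these coordinates are $G$-equivariant.

Let $P$ be the permutation lattice whose basis consists of the boundary divisors $D_\rho$ of $X_L$. The map $m\mapsto\sum\langle m,\rho\rangle D_\rho$ gives an exact sequence of $G$-lattices
\begin{equation}\label{eq:MP}
0\longrightarrow M\longrightarrow P\longrightarrow\Pic(X_L)\longrightarrow0,
\end{equation}
and $\Pic(X_L)=\Pic X^s$. In particular $\beta(X)=\#H^1(G,\Pic(X_L))$. The divisors $D_i=\sum_{\rho\in i}D_\rho$ form a basis of $P^G$, and taking invariants gives
\[
0\longrightarrow M^G\longrightarrow P^G\longrightarrow\Pic(X)\longrightarrow H^1(G,M)\longrightarrow0.
\]
Thus $r=\rk\Pic(X)=\#I-\rk M^G$. The transpose of $M^G\to P^G$ is
\[
\pi:\R^I\longrightarrow(M^G)^\vee_\R,
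\qquad
\langle m,\pi(y)\rangle=\sum_iy_i\langle m,\rho_i\rangle.
\]
Its kernel is $V=\Pic(X)^\vee_\R$. Since $P^G/M^G$ is torsion-free, the sequence
\begin{equation}\label{eq:lattices}
0\longrightarrow V\cap\Z^I\longrightarrow\Z^I\overset{\pi}{\longrightarrow}(M^G)^\vee\longrightarrow0
\end{equation}
is exact. The lattice $\Pic(X)^\vee$ has index $\#H^1(G,M)$ in $V\cap\Z^I$.

The $D_\rho$ generate the effective cone of $X_L$. Averaging over $G$ shows that the $D_i$ generate that of $X$, so the dual cone is $V_+=V\cap\R_{\geq0}^I$. The divisor $\sum_iD_i$ is anticanonical. From now on $dy$ is the measure on $V$ that gives $V\cap\Z^I$ covolume $1$. Then
\begin{equation}\label{eq:alpha}
\int_{V_+}q^{-|y|}\,dy=\#H^1(G,M)\,\alpha^*(X)\,(\log q)^{-r}.
\end{equation}

Finally, \emph{$V$ contains a vector whose coordinates are all positive}. To see this, apply \eqref{eq:coord} to $n=-\sum_\rho\rho$ and take $y_i=\sum_{\rho\in i}(1+n_\rho)$. In particular $\alpha^*(X)>0$.

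\subsection{Heights}

For $t\in T(\A)$ define the vector of heights $h(t)\in\frac1e\N^I$ by
\[
h(t)_i=\sum_vf_v\sum_{\rho\in i}(\ord_vt_v)_\rho.
\]
It depends only on $t\KT$. Pairing \eqref{eq:coord} with the elements of $M^G$ gives
\begin{equation}\label{eq:pih}
\pi(h(t))=\deg t.
\end{equation}
Hence $h(t)\in V_+$ for $t\in T(K)$. The canonical anticanonical height is
\[
H(t)=q^{|h(t)|}=\prod_vH_v(t_v),
\qquad
H_v(t_v)=q_v^{\sum_\rho(\ord_vt_v)_\rho}.
\]
This is the height of Batyrev and Tschinkel, normalised at the ramified places as in \cite{Bo2}, where it is written $H(\varphi_0,\cdot)$. We put $\zeta_H(s)=\sum_{t\in T(K)}H(t)^{-s}$.

\subsection{The Tamagawa measure of a toric variety}

The metric underlying $H$ is given by $\|\theta^{-1}(t)\|_v=H_v(t)^{-1}$. Thus $\omega_{X,v}=H_v^{-1}|\theta|_v$ on $T(K_v)$, and the boundary has measure zero. By \eqref{eq:MP}, the measures in \eqref{eq:omegaX} are\footnote{In the arXiv text of \cite{Bo2}, the factor $L_v(1,M)$ in $\mu_v$ and the factor $H_v^{-1}$ in $\omega_{X,v}$ are misprinted as their inverses where they are introduced. The computation of the constant there uses the normalisations given here.}
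\begin{equation}\label{eq:lambda}
\lambda_v=L_v(1,P)^{-1}\,H_v^{-1}\,\mu_v.
\end{equation}

Let $\cT=\prod_vT(K_v)\subset X(\A)$, with the product topology, and let $\Omega$ be the closure of $T(K)$ in $\cT$. The complement of $\cT$ is a countable union of null sets. Also $\overline{X(K)}\cap\cT=\Omega$, because the open condition $x_v\in T(K_v)$ at a single place forces a rational point $x$ to lie in $T(K)$. Therefore
\begin{equation}\label{eq:tauH}
\tau_H(X)=\omega_X(\Omega).
\end{equation}

\subsection{The result}

\begin{thm}[Bourqui]\label{thm:main}
Let $K$ be a global function field, $T$ a $K$-torus split by a finite Galois extension $L/K$ with group $G$, and $X$ the compactification of $T$ given by a smooth projective $G$-invariant fan. The series $\zeta_H(s)$ converges absolutely for $\Re(s)>1$, and it extends meromorphically to $\Re(s)>1-\varepsilon$ for some $\varepsilon>0$. The extension has a pole of order $r=\rk\Pic(X)$ at $s=1$, and
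\[
\lim_{s\to1}(s-1)^r\zeta_H(s)=\alpha^*(X)\;\#H^1(G,\Pic(X_L))\;\tau_H(X).
\]
\end{thm}

\section{An Euler product and an expression for the height zeta function}

\subsection{Divisors and unramified places}

Let $K_i\subset L$ be the fixed field of the stabiliser of $\rho_i$. The torus with character lattice $P$ is $R=\prod_{i\in I}\Res_{K_i/K}\mathbb G_m$. Dual to \eqref{eq:MP} is a surjection $\gamma:R\to T$ whose kernel is a torus. On cocharacters, $\gamma$ sends the basis vector indexed by $\rho$ to $\rho$.

By a \emph{prime} we mean a place $\p$ of one of the fields $K_i$, together with the index $i$. A \emph{divisor} is an element of the free abelian group on the primes, which is $R(\A)/\mathbf K_R$. Thus
\[
\Cl(R)=\prod_{i\in I}\Pic(K_i),
\qquad
\deg b=(\deg b_i)_i\in\Z^I,
\qquad
\deg(\gamma b)=\pi(\deg b).
\]
For $b\in\Cl(R)$ put $\nu(b)=\prod_i\nu_{K_i}(b_i)$, and let $\kappa=\prod_i\kappa_{K_i}$. For every $v$ we have $L_v(1,P)^{-1}=\prod_{\p\mid v}(1-q^{-|\deg\p|})$. Since $L(s,P)=\prod_i\zeta_{K_i}(s)$, formula \eqref{eq:cnf} gives
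\begin{equation}\label{eq:ellP}
\kappa\,\delta(\Cl(R))=\ell(P)\,(\log q)^{\#I}.
\end{equation}

Let $v\notin S$. Decompose $R(K_v)=\Hom_{G_v}(P,L_v^\times)$ according to the orbits of $G_v$ on $\Sigma(1)$. The primes $\p\mid v$ correspond to these orbits $o_\p$, and the completion at $\p$ is unramified of degree $\#o_\p$ over $K_v$. If $o_\p\subset i$, the only nonzero coordinate of $\deg\p$ is the $i$-th, and
\begin{equation}\label{eq:prime}
(\deg\p)_i=f_v\,\#o_\p,
\qquad
\ord_v(\gamma\p)=\sum_{\rho\in o_\p}\rho.
\end{equation}
Call a set $J$ of primes above $v$ \emph{good} if $\bigcup_{\p\in J}o_\p$ is a face.

\begin{lemma}\label{lem:local}
Let $v\notin S$. The map $\gamma$ is a bijection from the set of effective divisors $D$ above $v$ with good support onto $T(K_v)/T(\Ov)$. For such $D$ one has $h(\gamma D)=\deg D$.
\end{lemma}

\begin{proof}
The map $\ord_v$ embeds $T(K_v)/T(\Ov)$ in $N^{G_v}$. The coordinates \eqref{eq:coord} of an element of $N^{G_v}$ are integers and are constant on each $o_\p$. So this element is uniquely of the form $\sum_\p n_\p\sum_{\rho\in o_\p}\rho$, with $n_\p\in\N$ and good support. Both assertions now follow from \eqref{eq:prime}.
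\end{proof}

\subsection{The Euler product}

We work with formal series with real coefficients
\[
f=\sum f(c,y)\,[c]\,z^y,
\qquad
(c,y)\in\Cl(T)\times\tfrac1e\N^I,\quad\deg c=\pi(y),
\]
where $[c]z^y\cdot[c']z^{y'}=[c+c']z^{y+y'}$. We set $f(c,y)=0$ for all other pairs $(c,y)$. For each $y$ there are finitely many possible $c$, so these series form a ring. Those for which
\[
\|f\|=\sum|f(c,y)|\,q^{\eta|y|}
\]
is finite form a Banach algebra. Using \eqref{eq:pih}, define
\[
F=\sum_{t\in T(\A)/\KT}H(t)^{-1}[t]\,z^{h(t)},
\qquad
Z=\sum_{D\geq0}q^{-|\deg D|}\,[\gamma D]\,z^{\deg D},
\]
the second sum being over all effective divisors. Grouping divisors by class gives
\begin{equation}\label{eq:Z}
Z(c,y)=\sum_{\substack{b\in\Cl(R)\\ \gamma b=c,\ \deg b=y}}\nu(b)
\qquad\text{for all }(c,y)\in\Cl(T)\times\tfrac1e\Z^I.
\end{equation}
This sum has at most $\prod_i\#\Pic^0(K_i)$ terms. By Lemma~\ref{lem:RR}, the coefficients of $Z$ are bounded.

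We have $F=\prod_vF_v$, where $F_v$ is the part of $F$ indexed by $T(K_v)/T(\Ov)$. Likewise $Z=\prod_\p(1-\xi_\p)^{-1}$, where $\xi_\p=q^{-|\deg\p|}[\gamma\p]z^{\deg\p}$. Put
\[
Q_v=F_v\prod_{\p\mid v}(1-\xi_\p).
\]

\begin{prop}\label{prop:factor}
One has $\sum_v\|Q_v-1\|<\infty$. Hence $Q=\prod_vQ_v$ converges in norm, and $F=QZ$ with $\|Q\|<\infty$.
\end{prop}

\begin{proof}
For any $v$, the coordinates of $\ord_v$ embed the set $T(K_v)/T(\Ov)$ in $\frac1e\N^{\Sigma(1)}$. So
\[
\|F_v\|\leq\bigl(1-q_v^{-(1-\eta)/e}\bigr)^{-\#\Sigma(1)},
\]
and $\|Q_v\|$ is finite. For $v\notin S$, Lemma~\ref{lem:local} gives $F_v=\sum_{J\text{ good}}\prod_{\p\in J}\xi_\p/(1-\xi_\p)$. With $\p$ running over the primes above $v$, it follows that
\[
Q_v=\sum_{J\text{ good}}\ \prod_{\p\in J}\xi_\p\prod_{\p\notin J}(1-\xi_\p)
=1-\sum_{J\text{ not good}}\ \prod_{\p\in J}\xi_\p\prod_{\p\notin J}(1-\xi_\p),
\]
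because the sum over all subsets $J$ is $1$. Now $\|\xi_\p\|=q_v^{-(1-\eta)\#o_\p}\leq1$, and a set that is not good has $\sum_{\p\in J}\#o_\p\geq2$. Hence $\|Q_v-1\|\leq4^{\#\Sigma(1)}q_v^{-2(1-\eta)}$. This is summable over $v$, since $2(1-\eta)>1$.
\end{proof}

\subsection{The expression for the height zeta function}

For $y\in\frac1e\Z^I$ put
\[
a(y)=q^{-|y|}\,\#\{t\in T(K):h(t)=y\}.
\]
This function is supported in $V_+$. A coset of $\KT$ contains $w$ rational points if its class is zero, and none otherwise. So $a(y)=wF(0,y)$, and Proposition~\ref{prop:factor} gives
\begin{equation}\label{eq:a}
\zeta_H(1+s)=\sum_ya(y)\,q^{-s|y|},
\qquad
a(y)=w\sum_{c,x}Q(c,x)\,Z(-c,y-x).
\end{equation}
In particular $a$ is bounded. Therefore \emph{$\zeta_H(s)$ converges absolutely for $\Re(s)>1$}.

\section{The technical lemma}

\begin{lemma}\label{lem:diff}
Let $u_1,\dots,u_k\in\N^I$ be nonzero, let $\Lambda$ be the real cone they generate, and put $d=\sum_j|u_j|$. Let $a:\frac1e\Z^I\to\C$ be bounded and supported in $\Lambda$. Suppose that for each $j$, uniformly for $y\in\frac1e\Z^I$,
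\begin{equation}\label{eq:hyp}
a(y)-a(y-u_j)\ll\sum_{i\,:\,u_{j,i}>0}q^{-\eta y_i}.
\end{equation}
Then the function
\[
\prod_{j=1}^k\bigl(1-q^{-s|u_j|}\bigr)\sum_ya(y)\,q^{-s|y|},
\]
defined for $\Re(s)>0$, extends holomorphically to $\Re(s)>-\eta/d$.
\end{lemma}

\begin{proof}
Write $(\Delta_ja)(y)=a(y)-a(y-u_j)$ and $\tilde a=\Delta_1\cdots\Delta_ka$. The function in the statement is $\sum_y\tilde a(y)q^{-s|y|}$, and $\tilde a$ is supported in $\Lambda$. The operators $\Delta_j$ commute. So for \emph{every} $j$, the function $\tilde a$ is a signed sum of $2^{k-1}$ fixed translates of $\Delta_ja$, and it satisfies the $j$-th bound \eqref{eq:hyp}.

Let $y\in\Lambda$. Write $y=\sum_jt_ju_j$ with $t_j\geq0$, and choose $j$ with $t_j$ maximal. Then $t_j\geq|y|/d$, and $y_i\geq t_j$ whenever $u_{j,i}>0$. The $j$-th bound gives
\[
\tilde a(y)\ll q^{-\eta|y|/d}.
\]
The number of $y\in\frac1e\N^I$ with $|y|\leq Y$ grows polynomially in $Y$. Hence $\sum_y\tilde a(y)q^{-s|y|}$ converges locally uniformly for $\Re(s)>-\eta/d$.
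\end{proof}

\section{Application to the height zeta function}

\subsection{Preliminaries}

Let $B$ and $A$ be the kernel and the cokernel of $\gamma:\Cl(R)\to\Cl(T)$. The degree maps and \eqref{eq:lattices} give a commutative diagram with exact rows
\[
\begin{CD}
0@>>>B@>>>\Cl(R)@>\gamma>>\gamma\Cl(R)@>>>0\\
@.@VVV@VVV@VVV@.\\
0@>>>V\cap\Z^I@>>>\Z^I@>\pi>>(M^G)^\vee@>>>0.
\end{CD}
\]
The middle vertical map has finite kernel and cokernel, and the right one has finite kernel. By the snake lemma, all three have finite kernel and cokernel. Thus $\deg B$ has finite index in $V\cap\Z^I$. The group $A$ is finite, because $\deg(\gamma\Cl(R))$ has finite index and the degree of $\Cl(T)$ has finite kernel. Multiplicativity of $\delta$ gives
\begin{equation}\label{eq:deltaB}
\delta(B)=\frac{\delta(\Cl(R))}{\delta(\gamma\Cl(R))}=\#A\;\frac{\delta(\Cl(R))}{\delta(\Cl(T))}.
\end{equation}

\subsection{Application of the technical lemma}

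\begin{prop}\label{prop:cont}
The function $\zeta_H$ extends meromorphically to $\Re(s)>1-\varepsilon$ for some $\varepsilon>0$.
\end{prop}

\begin{proof}
The cone $V_+$ is rational polyhedral. So there are $b_1,\dots,b_k\in B$ whose degrees $u_1,\dots,u_k$ are nonzero and generate $V_+$. The groups $\Pic^0(K_i)$ are finite. After replacing $b_j$ by a positive multiple, we may therefore assume that its $i$-th component is zero whenever $u_{j,i}=0$.

Since $\gamma b_j=0$, formula \eqref{eq:Z} gives
\[
Z(c,y)-Z(c,y-u_j)=\sum_{\gamma b=c,\ \deg b=y}\bigl(\nu(b)-\nu(b-b_j)\bigr).
\]
Compare the products $\nu(b)$ and $\nu(b-b_j)$ factor by factor. All factors are bounded. The $i$-th factors are equal if $u_{j,i}=0$, and otherwise they differ by $O(q^{-\eta y_i})$ by Lemma~\ref{lem:RR}. Hence, uniformly in $c$ and $y\in\frac1e\Z^I$,
\[
Z(c,y)-Z(c,y-u_j)\ll\sum_{i\,:\,u_{j,i}>0}q^{-\eta y_i}.
\]
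Insert this in \eqref{eq:a}, and use $x_i\leq|x|$:
\[
a(y)-a(y-u_j)\ll\sum_{i\,:\,u_{j,i}>0}\ \sum_{c,x}|Q(c,x)|\,q^{-\eta(y_i-x_i)}
\leq\|Q\|\sum_{i\,:\,u_{j,i}>0}q^{-\eta y_i}.
\]
Lemma~\ref{lem:diff} now applies with $\Lambda=V_+$.
\end{proof}

\subsection{Computation of the leading term}

\subsubsection{A Riemann sum}

Let $Q_0$ be the sum of the coefficients $Q(c,x)$ over all pairs with $c\in\gamma\Cl(R)$.

\begin{prop}\label{prop:limit}
As $s\to0$ through positive real values,
\[
s^r\zeta_H(1+s)\longrightarrow w\,Q_0\,\kappa\,\delta(B)\int_{V_+}q^{-|y|}\,dy.
\]
\end{prop}

\begin{proof}
By \eqref{eq:a},
\[
s^r\zeta_H(1+s)=w\sum_{c,x}Q(c,x)\,\Phi_{c,x}(s),
\qquad
\Phi_{c,x}(s)=s^r\sum_yZ(-c,y-x)\,q^{-s|y|},
\]
where $x\in\frac1e\N^I$ and $\deg c=\pi(x)$. If $Z(-c,y-x)\neq0$, then $y$ has nonnegative coordinates and $\pi(y)=\pi(x)-\deg c=0$. So $y$ runs over $V_+\cap\frac1e\Z^I$. As $\dim V=r$ and $Z$ has bounded coefficients, $\Phi_{c,x}(s)$ is bounded uniformly in $c$, $x$ and $0<s\leq1$. By dominated convergence, it suffices to find its limit for fixed $(c,x)$.

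If $c\notin\gamma\Cl(R)$, then $\Phi_{c,x}=0$. Otherwise the classes $b$ with $\gamma b=-c$ form a coset of $B$, and
\[
\Phi_{c,x}(s)=s^r\sum_{\gamma b=-c,\ y(b)\in V_+}\nu(b)\,q^{-s|y(b)|},
\qquad y(b)=x+\deg b.
\]
The points $y(b)$ cover a translate of the lattice $\deg B$ in $V$ with constant multiplicity. Counted with this multiplicity, there are $\delta(B)$ of them per unit volume. If we replace $\nu(b)$ by $\kappa$, we obtain a Riemann sum of mesh $s$, which tends to $\kappa\,\delta(B)\int_{V_+}q^{-|y|}dy$.

By Lemma~\ref{lem:RR}, the error made in this replacement is
\[
\ll_x\sum_{i\in I}s^r\sum_{y\in V_+\cap\frac1e\Z^I}q^{-\eta y_i-s|y|}.
\]
Fix $i$ and $Y>0$. The coordinate $y_i$ does not vanish identically on $V$. So the points with $y_i\leq Y$ lie on finitely many affine hyperplanes of $V$, and they contribute $O_Y(s)$. The other points contribute $O(q^{-\eta Y})$. Letting $s\to0$ and then $Y\to\infty$ shows that the error tends to $0$.
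\end{proof}

\subsubsection{Computation of $Q_0$}

\begin{lemma}[Voskresenskii, Draxl, Colliot-Th\'el\`ene--Sansuc]\label{lem:approx}
The subgroup $\Omega$ of $\cT$ is open and contains $\prod_{v\notin S}T(K_v)$. The natural map $T(\A)/T(K)\gamma R(\A)\to\cT/\Omega$ is an isomorphism, and these groups have order $\beta(X)/\#\Sha(T)$.
\end{lemma}

\begin{proof}
The kernel of $\gamma$ is a torus, so $\gamma$ is smooth and $\gamma R(K_v)$ is open in $T(K_v)$ for all $v$. For $v\notin S$, the exact sequence of tori extends over $\Ov$. Lang's theorem and Hensel's lemma give $\gamma R(\Ov)=T(\Ov)$, and then Lemma~\ref{lem:local} gives $\gamma R(K_v)=T(K_v)$.

Hence $W=\prod_v\gamma R(K_v)$ is an open subgroup of $\cT$ that contains $\prod_{v\notin S}T(K_v)$, and $W\cap T(\A)=\gamma R(\A)$. The subgroup $T(K)W$ is open, hence closed, so it contains $\Omega$. Weak approximation in the fields $K_i$ shows that $W\subset\Omega$. Thus $\Omega=T(K)W$. It follows that $T(\A)\Omega=\cT$ and $T(\A)\cap\Omega=T(K)\gamma R(\A)$, which gives the isomorphism.

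To find the order, apply $\Hom(\cdot,C_L)$ to \eqref{eq:MP} and take cohomology:
\[
\Hom_G(P,C_L)\to\Hom_G(M,C_L)\to H^1\bigl(G,\Hom(\Pic(X_L),C_L)\bigr)\to H^1\bigl(G,\Hom(P,C_L)\bigr).
\]
By Shapiro's lemma and Theorem~\ref{thm:naka}, the last group vanishes and the third has order $\beta(X)$. Hilbert's Theorem 90 gives $\Sha(R)=0$, so the first group is $R(\A)/R(K)$ by \eqref{eq:sha}. Its image therefore has index $\beta(X)$ in $\Hom_G(M,C_L)$. This image lies in the subgroup $T(\A)/T(K)$, which has index $\#\Sha(T)$ by \eqref{eq:sha}.
\end{proof}

\begin{lemma}\label{lem:Q0}
One has $\tau_H(X)>0$ and
\[
\#A\;\ell(\Pic(X_L))\,\omega_T(\KT)\,Q_0=\frac{\beta(X)\,\tau_H(X)}{\#\Sha(T)}.
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:approx} identifies $A$ with $\cT/\KT\Omega$. Denote images in $A$ by a bar. For $t\in\cT$, the element $\bar t$ depends only on the components of $t$ at the places of $S$.

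The map $\psi(f)=\sum f(c,y)[\bar c]$ is a continuous homomorphism from our Banach algebra to the group algebra $\R[A]$. The coefficient of $[0]$ in $\psi(Q)$ is $Q_0$. Since $\psi(\xi_\p)=q^{-|\deg\p|}$, formula \eqref{eq:lambda} gives, for every $v$,
\[
\psi(Q_v)=L_v(1,P)^{-1}\sum_{t\in T(K_v)/T(\Ov)}H_v(t)^{-1}[\bar t\,]
=\frac1{\mu_v(T(\Ov))}\int_{T(K_v)}[\bar t\,]\,d\lambda_v(t).
\]
For almost all $v$, this is the positive number $\lambda_v(T(K_v))$. By Proposition~\ref{prop:factor}, the product of these numbers converges to a nonzero limit. So nonempty open subsets of $\cT$ have positive measure, and $\tau_H(X)=\omega_X(\Omega)>0$.

Now multiply over all $v$ and take the coefficient of $[0]$. This gives
\[
\ell(\Pic(X_L))\,\omega_T(\KT)\,Q_0=\omega_X(\KT\Omega)=[\KT\Omega:\Omega]\,\tau_H(X),
\]
by \eqref{eq:tauH} and the invariance of $\omega_X$ under $\KT$. Finally, $\#A\,[\KT\Omega:\Omega]=[\cT:\Omega]$, which equals $\beta(X)/\#\Sha(T)$ by Lemma~\ref{lem:approx}.
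\end{proof}

\subsubsection{Conclusion}

Recall that $\ell(P)=\ell(M)\,\ell(\Pic(X_L))$ and $\#I=r+\rk M^G$. Formulas \eqref{eq:deltaB}, \eqref{eq:ellP} and \eqref{eq:tau} give
\[
\frac{w\,\kappa\,\delta(B)}{(\log q)^r}
=\frac{\#A\;w\,\ell(P)\,(\log q)^{\rk M^G}}{\delta(\Cl(T))}
=\frac{\#A\;\ell(\Pic(X_L))\,\omega_T(\KT)}{\tau(T)}.
\]
Substitute this and \eqref{eq:alpha} in Proposition~\ref{prop:limit}, and apply Lemma~\ref{lem:Q0}:
\begin{equation}\label{eq:final}
\lim_{s\to0^+}s^r\zeta_H(1+s)=\alpha^*(X)\,\beta(X)\,\tau_H(X)\cdot\frac{\#H^1(G,M)}{\tau(T)\,\#\Sha(T)}.
\end{equation}
The last fraction is $1$ by Theorem~\ref{thm:ono}. The limit is finite and nonzero, and $\zeta_H$ is meromorphic near $1$ by Proposition~\ref{prop:cont}. So $\zeta_H$ has a pole of order exactly $r$ at $s=1$, with the stated leading coefficient. Absolute convergence for $\Re(s)>1$ was shown after \eqref{eq:a}. Theorem~\ref{thm:main} is proved. \qed

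\begin{rem}
The value of $\tau(T)$ was not used in deriving \eqref{eq:final}. That identity therefore shows that the value of the constant in Theorem~\ref{thm:main} is equivalent to Ono's formula for $T$, which explains why the formula enters the proof.
\end{rem}

\end{document}
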